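# Every Jordan curve inscribes almost-squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Jordan curve, with no regularity assumption, contains four points whose shape is arbitrarily close to a square, or to any other prescribed rectangle. We also prove that every Jordan curve of finite 2-variation, in particular every ½-Hölder Jordan curve, inscribes every rectangle exactly. As in Lebedev's work on the Bohr–Pál theorem, the area integral appears as a $W_2^{1/2}$ pairing that no change of variable can alter.

## 1. Introduction

A *Jordan curve* is a continuous injection $\gamma:\mathbb T=\mathbb R/2\pi\mathbb Z\to\mathbb C$. We take it to be positively oriented, and use the same letter for its image. For $0<\theta<\pi$, a *$\theta$-rectangle* consists of four points
$$u\pm v,\qquad u\pm e^{i\theta}v\qquad(v\ne0).$$
It is *inscribed* in $\gamma$ if all four points lie on $\gamma$.

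Toeplitz asked in 1911 whether every Jordan curve inscribes a square. The rectangular peg problem asks the same for every $\theta$. Both problems are open; see [13] for their history.

### Previous results

*Prescribed shape, under a regularity assumption.* Greene and Lobb [5] solved the rectangular peg problem for smooth curves. Asano and Ike [1], and independently Guillermou, solved it for *Liouville regular* curves. These are the uniform limits of smooth Jordan curves along which the primitives of $y\,dx$ also converge uniformly. The class contains:

- rectifiable curves and locally monotone curves [1];
- curves of finite $p$-variation with $p<2$, hence $\alpha$-Hölder curves with $\alpha>1/2$ (Li–Pan [12], Asano–Ike [2]);
- curves whose coordinates have finite $p$- and $q$-variation with $1/p+1/q>1$, and boundaries of Hölder domains [2].

Not every Jordan curve is Liouville regular [2].

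*All curves, without prescribing the shape.* Every Jordan curve inscribes a rectangle (Vaughan, see [13]) and uncountably many rhombi (Fung [4]). Greene and Lobb [8] showed that a curve of diameter $2R$ enclosing area $A$ inscribes $\theta$-rectangles for a set of $\theta$ of measure at least $A/R^2$. None of these results gives, on every curve, a quadrilateral close in shape to a square.

### New results

For a Jordan curve $\gamma$ put
$$\omega(r)=\sup\{\operatorname{diam}\gamma([s,t]):\ 0\le t-s\le\pi,\ |\gamma(s)-\gamma(t)|\le r\}.$$
Since $\gamma^{-1}$ is uniformly continuous, $\omega(r)\to0$ as $r\to0$.

**Theorem 1.** *Let $\gamma$ be any Jordan curve and let $0<\theta<\pi$. For every $\rho>0$ there is a $\theta$-rectangle $Q$ each of whose vertices lies within $\rho\operatorname{diam}Q$ of $\gamma$.*

*More precisely, there is $K=K(\gamma,\theta)$ such that, for every sufficiently small $\delta>0$, some $\theta$-rectangle has its vertices within $\delta$ of $\gamma$ and has diameter $D$ satisfying*
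$$\delta\le K\,D\,\omega(2D)^2. \tag{1}$$

The second statement implies the first. Considering the cases $D\ge\sqrt\delta$ and $D<\sqrt\delta$ gives
$$\delta/D\le\max\{\sqrt\delta,\ K\omega(2\sqrt\delta)^2\}\to0.$$

So every rectangle lies in the closure of the set of similarity classes of quadrilaterals inscribed in $\gamma$. This settles the approximate form of the square and rectangular peg problems for all Jordan curves. To my knowledge it is new even for squares.

It is essential that the error is small *relative to the rectangle*. Smoothing the curve at scale $\delta$ and applying [5] might only give a rectangle of size comparable to $\delta$. Indeed, every cyclic quadrilateral is inscribed in every smooth curve [6], yet the analogue of Theorem 1 fails for each one that is not an isosceles trapezoid. Such a quadrilateral is missed by some triangle (see [7, §1.1]). On a triangle, approximate inscription implies exact inscription, by dilating about a vertex and taking a limit.

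For the second theorem, let $|E|$ denote area. For an arc $J\subset\mathbb T$, or for $J=\mathbb T$, put
$$V(J)=\sup\sum_i|\operatorname{conv}\gamma(J_i)|,$$
where the supremum is over finite families of closed subarcs of $J$ with disjoint interiors.

**Theorem 2.** *If $V(\mathbb T)<\infty$, then $\gamma$ inscribes a $\theta$-rectangle for every $\theta\in(0,\pi)$. This applies whenever the coordinates of $\gamma$ have finite $p$- and $q$-variation with $1/p+1/q=1$. In particular, it applies to all Jordan curves of finite 2-variation, and so to all ½-Hölder Jordan curves.*

This is the endpoint not reached in [2, 12]. Young's inequality for $\int y\,dx$, on which their variation criteria rest, is false there. We use the injectivity of the curve in its place.

We do not prove Toeplitz's conjecture itself: the rectangles of Theorem 1 may shrink to a point as $\delta\to0$.

### Method and credit

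Lebedev [11] used two facts about $\int y\,dx$: it is invariant under changes of variable, and it is bounded by the product of the $W_2^{1/2}$ seminorms of $x$ and $y$. He deduced that a path made of small loops of infinite total area has no $W_2^{1/2}$ parametrization.

Our Lemma 3 resembles the equality case of his bound. For boundary values of holomorphic functions, the area integral *equals* a multiple of the squared seminorm. The invariant therefore gives an a priori bound for a Bohr–Pál type problem whose unknown is a change of variable. Solving that problem produces a rectangle that cuts off a definite signed area (§§2–4). A small rectangle can do this only if the curve makes many small loops between its vertices, and we bound the contribution of those loops (§§5–6).

Area integrals were used for the square peg problem by Tao [16]. Rotating chords about their midpoints, avoiding degenerate chords, and using area to prevent shrinking are ideas of Greene and Lobb [5, 7]. Proposition 7 is a counterpart of the critical value that Asano and Ike [1] find by sheaf theory. Our existence proof follows Gromov's continuity method [9]. It uses neither Floer homology nor sheaves.

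## 2. Twisted changes of variable

Fix $\theta\in(0,\pi)$. Let $\lambda=\frac12\operatorname{Im}(\bar z\,dz)$, so that $d\lambda$ is the area form. In §§2–3, $\Gamma$ is a smooth Jordan curve with $\Gamma'\neq0$, enclosing area $A=\int_\Gamma\lambda$.

Let $\mathbb H$ be the closed upper half-plane. For $p\in\mathbb R$ put $B(p,r)=\{\zeta\in\mathbb H:|\zeta-p|\le r\}$, and let $S_r$ be the semicircle bounding $B(0,r)$. Suppose $Z$ is holomorphic, scalar or vector valued, and $C^1$ on $B(0,b)$. If $0<a<b$, the Cauchy–Schwarz inequality gives $r\in[a,b]$ with
$$\big(\operatorname{length}Z(S_r)\big)^2\le\frac{\pi}{\log(b/a)}\int_{B(0,b)}|Z'|^2. \tag{2}$$

Let $\mathcal O$ be the algebra of smooth functions on $\mathbb R$ of the form $\sum_{k\ge0}c_ke^{2ikx}$. We identify them with their bounded, $\pi$-periodic holomorphic extensions to $\mathbb H$.

Fix a smooth $\psi\ge0$ supported in $[1,2]$ with $\int\psi=1$. For $0<\varepsilon<1/10$ define $\beta=\beta_\varepsilon$ by $\beta(0)=0$, $\beta(x+\pi)=\beta(x)+\pi$, and
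$$\beta'(x)=\frac\theta\varepsilon\,\psi\Big(\frac x\varepsilon\Big)+\frac{\pi-\theta}\varepsilon\,\psi\Big(\frac{x-\pi/2}\varepsilon\Big),\qquad0\le x\le\pi .$$
Thus $\beta$ is a smoothed staircase whose steps are alternately $\theta$ and $\pi-\theta$.

**Definition.** A *$\beta$-parametrization* of $\Gamma$ is a smooth function $h:\mathbb R\to\mathbb R$, not necessarily monotone, such that
$$h(x+2\pi)=h(x)+2\pi,\qquad 0<h(x+\pi)-h(x)<2\pi, \tag{3}$$
$$\Gamma\circ h=u+e^{i\beta}v\quad\text{with } u\in\mathcal O,\ v=e^g,\ g\in\mathcal O, \tag{4}$$
$$h(0)=0,\qquad h(\pi)=\pi,\qquad h(3\pi/2)-h(\pi/2)=\pi. \tag{5}$$

If $\beta(x)$ were $x$, the Riemann map would supply such an $h$.

Write $F_+(x)=\Gamma(h(x))$ and $F_-(x)=\Gamma(h(x+\pi))$. Then $F_\pm=u\pm e^{i\beta}v$. By the maximum principle, $|u|,|v|\le\|\Gamma\|_\infty$ on $\mathbb H$. Define a positive $\pi$-periodic measure on $\mathbb H$ by
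$$\mu=2\big(|u'|^2+|v'|^2\big)\,dx\,dy+|v|^2\,d\beta,$$
where the last term is carried by $\mathbb R$.

**Lemma 3.** *The mass of $\mu$ on one period strip is $A$.*

*Proof.* Direct calculation gives
$$F_+^*\lambda+F_-^*\lambda=2u^*\lambda+2v^*\lambda+|v|^2d\beta\quad\text{on }\mathbb R. \tag{6}$$
Integrate over $[0,\pi]$. By invariance under the change of variable $h$, the left side gives $A$. For $u=\sum_{k\ge0}c_ke^{2ikx}$,
$$\int_0^\pi u^*\lambda=\pi\sum_k k|c_k|^2=\int_0^\infty\!\!\int_0^\pi|u'|^2\,dx\,dy,$$
and the same holds for $v$. ∎

In particular, the $W_2^{1/2}$ seminorms of $u$ and $v$ are bounded in terms of $A$ alone.

**Lemma 4.** *Let $Z$ be holomorphic and $C^1$ on $B=B(0,r)$, with $Z([-r,r])\subset\Gamma$. Let $\Delta$ be a closed disc containing $Z(S_r)$ and an arc of $\Gamma$ joining $Z(-r)$ to $Z(r)$. Then either $Z(B)\subset\Delta$ or $\int_B|Z'|^2\ge A-|\Delta|$.*

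*Proof.* We may assume $Z$ is nonconstant. The loop $Z(\partial B)$ is the sum of a loop in $\Delta$ and a loop in $\Gamma$, the latter of some degree $k$. By the argument principle, $Z$ takes each value $w\notin\Gamma\cup\Delta$ exactly $k\cdot\operatorname{wind}(\Gamma,w)$ times.

If $k\ne0$, the image contains the part of the interior of $\Gamma$ outside $\Delta$. This gives the inequality. If $k=0$, the open set $Z(\operatorname{int}B)\setminus\Delta$ is contained in $\Gamma$, so it is empty. ∎

**Lemma 5.** *For every Jordan curve $\gamma$ there are $c,\eta>0$ with the following property. If $\|\Gamma-\gamma\|_\infty<\eta$, then for every $\varepsilon$ and every $\beta_\varepsilon$-parametrization of $\Gamma$,*
$$\mu(B(0,2\varepsilon))\ge c,\qquad \mu(B(\pi/2,2\varepsilon))\ge c.$$

*Proof.* For small $\eta$, all such $\Gamma$ enclose a fixed disc, so $A\ge A_0>0$. Choose $\kappa>0$ with $\kappa^2<A_0/2$ and $|\gamma(s+\pi)-\gamma(s)|\ge5\kappa$ for all $s$.

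Two points of $\Gamma$ at distance at most $\ell$ are joined by an arc of $\Gamma$ of diameter at most $\omega(\ell+2\eta)+2\eta$. Choose $0<e_0<A_0/2$, and decrease $\eta$, so that
$$3\sqrt{e_0}+\omega(3\sqrt{e_0}+2\eta)+2\eta\le\kappa/2 .$$

Let $p\in\{0,\pi/2\}$ and suppose that $m:=\mu(B(p,2\varepsilon))\le e_0$. Since $\beta$ is constant on $[p-\varepsilon,p+\varepsilon]$, the holomorphic functions
$$Z_\pm(\zeta)=\big(u\pm e^{i\beta(p)}v\big)(p+\varepsilon\zeta)$$
map $[-1,1]$ into $\Gamma$. Their Dirichlet integrals over $B(0,1)$ are at most $m$.

By (2), each of them maps some $S_r$, with $\frac12\le r\le1$, to a curve of length at most $3\sqrt{e_0}$. So Lemma 4 applies with a disc of diameter $\kappa$. Its second alternative is impossible, because $A-|\Delta|>e_0$. Hence both sets $Z_\pm(B(0,\frac12))$ have diameter at most $\kappa$.

By (5), $|Z_+(0)-Z_-(0)|\ge4\kappa$. It follows that $w(\zeta)=v(p+\varepsilon\zeta)$ satisfies $|w|\ge\kappa$ on $B(0,\frac12)$. The Poincaré and trace inequalities on the fixed domain $B(0,2)$ now give
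$$\frac{\pi\kappa^2}8\le\int_{B(0,2)}|w|^2\le C\Big(\int_{B(0,2)}|w'|^2+\int_1^2|w|^2\psi\,dx\Big)\le C'm,$$
where $C'$ depends only on $\psi$ and $\theta$. Take $c=\min\{e_0,\ \pi\kappa^2/(8C')\}$. ∎

## 3. Existence

**Theorem 6.** *For every $\varepsilon\in(0,1/10)$, every smooth Jordan curve $\Gamma$ has a $\beta_\varepsilon$-parametrization.*

Fix $\varepsilon$. Choose a smooth isotopy $\Phi_\tau$ of the plane, $0\le\tau\le1$, such that $\Phi_0=\mathrm{id}$ and the curves $\Gamma_\tau(s)=\Phi_\tau(e^{is})$ end at $\Gamma_1=\Gamma$.

We use standard boundary regularity [14, Theorems B.4.1 and B.4.2]. A $C^1$ pseudoholomorphic map with boundary on a totally real submanifold of half dimension is smooth. A locally $C^1$-bounded sequence of such maps, for smoothly converging almost complex structures, has a $C^\infty_{\rm loc}$-convergent subsequence. We need the following case.

**(R)** *Let $b_n\to b$ in $C^\infty_{\rm loc}(\mathbb R;\mathbb R)$ and $\tau_n\to\tau$. Let $(u_n,v_n)$ be holomorphic and $C^1$ on $\mathbb H$, with $u_n\pm e^{ib_n}v_n\in\Gamma_{\tau_n}$ on $\mathbb R$. Then these maps are smooth on $\mathbb H$. If they are locally bounded in $C^1$, a subsequence converges in $C^\infty_{\rm loc}(\mathbb H)$.*

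To obtain (R), note that the graph $\zeta\mapsto(\zeta,u_n,v_n)$ has boundary on the totally real submanifold
$$\{(x,u,v):x\in\mathbb R,\ u\pm e^{ib_n(x)}v\in\Gamma_{\tau_n}\}\subset\mathbb C^3 .$$
The coordinates $\zeta$ and $\Phi_{\tau_n}^{-1}(u\pm e^{ib_n(\operatorname{Re}\zeta)}v)$ turn this into the fixed submanifold $\mathbb R\times S^1\times S^1$. In these coordinates the complex structures converge smoothly on compact sets.

*Proof of Theorem 6.*

**Step 1: the equation.** Let $X$ be the set of $h$ satisfying (3) such that $h(x)-x$ lies in the Sobolev space $W_2^2(\mathbb T;\mathbb R)$. It is an open convex subset of an affine Hilbert space. The function
$$G_\tau(s,t)=\frac{\Gamma_\tau(s)-\Gamma_\tau(t)}{2\sin((t-s)/2)}$$
extends smoothly and without zeros to $[0,1]\times\mathbb R^2$. Fix a smooth logarithm of it.

For $(\tau,h)\in[0,1]\times X$, define $F_\pm$ from $\Gamma_\tau$ as before. Put $u=\frac12(F_++F_-)$ and
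$$g(x)=\log\sin\frac{h(x+\pi)-h(x)}2+\log G_\tau\big(h(x),h(x+\pi)\big)-i\beta(x). \tag{7}$$
Both $u$ and $e^g=\frac12e^{-i\beta}(F_+-F_-)$ are $\pi$-periodic. So $g(x+\pi)-g(x)$ lies in $2\pi i\mathbb Z$, and by connectedness it does not depend on $(x,\tau,h)$. It vanishes at $(\tau,h)=(0,\beta)$, where $e^g=1$. Hence $g$ is $\pi$-periodic.

Let $\Pi$ be the projection onto negative frequencies. Let $Y$ be the space of $\pi$-periodic $W_2^2$ functions having only negative frequencies. Define a smooth map $\Psi:[0,1]\times X\to Y\times Y\times\mathbb R^3$ by
$$\Psi(\tau,h)=\big(\Pi u,\ \Pi g,\ h(0),\ h(\pi)-\pi,\ h(3\pi/2)-h(\pi/2)-\pi\big).$$
At a zero of $\Psi$, the functions $u$ and $e^g$ extend holomorphically and are $C^1$ on $\mathbb H$. By (R) they are smooth, and hence so is $h$. Thus the zeros of $\Psi(\tau,\cdot)$ are exactly the $\beta$-parametrizations of $\Gamma_\tau$.

**Step 2: the circle.** We show that $h=\beta$ is the only zero at $\tau=0$, and that $D_h\Psi(0,\beta)$ is invertible. Choose $\phi\in\mathcal O$ with $\operatorname{Im}\phi=\beta(x)-x$ on $\mathbb R$. Then
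$$e^{i\beta}=e^{ix}e^{\phi}e^{-\operatorname{Re}\phi}.$$

Clearly $\beta$ is a zero. For any zero we have $|u\pm e^{i\beta}v|=1$ on $\mathbb R$, so $e^{-i\beta}u/v$ is purely imaginary. Hence $e^{-ix}e^{-\phi}u/v$ is purely imaginary. Its frequencies are odd and at least $-1$, so it equals $i(a\cos x+b\sin x)$ for some real $a,b$.

By (5), $u(0)=u(\pi/2)=0$. Therefore $u\equiv0$. Then $\operatorname{Re}g=0$ on $\mathbb R$, so $g$ is constant, and $h(0)=0$ gives $h=\beta$.

Now split a variation $k$ of $h$ as $k_0+k_1$, where $k_0$ is $\pi$-periodic and $k_1(x+\pi)=-k_1(x)$. At $(0,\beta)$,
$$\dot g=ik_0,\qquad \dot u=ie^{i\beta}k_1 .$$
The last three components of $D_h\Psi$ are equivalent to the three numbers $k_0(0)$, $k_1(0)$, $k_1(\pi/2)$. The map $k_0\mapsto(\Pi(ik_0),k_0(0))$ is bijective onto $Y\times\mathbb R$.

Put $l=e^{-\operatorname{Re}\phi}k_1$. Then $\Pi\dot u=T\,\Pi(ie^{ix}l)$, where $T=\Pi e^{\phi}$ is invertible on $Y$ with inverse $\Pi e^{-\phi}$. The function $\Pi(ie^{ix}l)$ records exactly the Fourier coefficients of $l$ of orders $-3,-5,\dots$. Since $l$ is real, this leaves free only a term $a\cos x+b\sin x$, which is determined by the values at $0$ and $\pi/2$. So $k_1\mapsto(\Pi\dot u,k_1(0),k_1(\pi/2))$ is bijective onto $Y\times\mathbb R^2$.

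**Step 3: the Fredholm property.** At any $(\tau,h)$ we have $(\dot u,\dot g)^{\mathsf T}=M\mathbf k$, where $\mathbf k=(k(x),k(x+\pi))^{\mathsf T}$ and
$$M=\frac12\begin{pmatrix}a_+&a_-\\ a_+/q&-a_-/q\end{pmatrix}.$$
Here $a_+=\Gamma_\tau'(h(x))$, $a_-=\Gamma_\tau'(h(x+\pi))$ and $q=\frac12(F_+-F_-)$. None of these vanishes, so $M$ is an invertible matrix over the Banach algebra $W_2^2(\mathbb T)$.

The commutator $[\Pi,M]$ is compact. Indeed, it has finite rank when $M$ is a trigonometric polynomial, and such matrices are dense. Since $\mathbf k$ is real, its norm is controlled by $\Pi\mathbf k$ and its mean. Therefore
$$\|k\|\le C\big(\|\Pi(M\mathbf k)\|+\|[\Pi,M]\mathbf k\|+|\hat k(0)|\big).$$
It follows that $D_h\Psi$ has closed range and finite-dimensional kernel. The index of such operators is locally constant [10, Theorem IV.5.17]. By Step 2 and connectedness, $D_h\Psi$ is everywhere Fredholm of index $0$.

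**Step 4: the zero set is compact.** Let $(\tau_n,h_n)$ be zeros with $\tau_n\to\tau$. Write $U_n=(u_n,v_n)$, and let $A$ be the area enclosed by $\Gamma_\tau$. We first show that $M_n=\max_{\mathbb H}|U_n'|$ is bounded.

Suppose instead that $M_n\to\infty$. Let the maximum be attained at $x_n+iy_n$, where we may assume $x_n\to x_*$. Cauchy's estimate shows that $M_ny_n$ is bounded. By (R), a subsequence of the maps $U_n(x_n+\zeta/M_n)$ converges in $C^\infty_{\rm loc}(\mathbb H)$ to a nonconstant pair $(\tilde u,\tilde v)$.

The functions $\tilde u\pm e^{i\beta(x_*)}\tilde v$ map $\mathbb R$ into $\Gamma_\tau$. By Lemma 3 they have finite Dirichlet integral. At least one of them, say $Z$, is nonconstant. By (2) there are $r_j\to\infty$ with $\operatorname{length}Z(S_{r_j})\to0$. Applying Lemma 4 with discs whose diameters tend to $0$, we get $\int_{\mathbb H}|Z'|^2\ge A$. Consequently
$$\liminf_n\mu_n(B(x_*,r))\ge A\qquad\text{for every }r>0 .$$

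For small $r$, the set $B(x_*,r)$ is disjoint, modulo $\pi$, from at least one of $B(0,2\varepsilon)$ and $B(\pi/2,2\varepsilon)$. By Lemma 5 with $\gamma=\Gamma_\tau$, each of these has mass at least $c>0$ for large $n$. This contradicts Lemma 3.

So $M_n$ is bounded. By (R), a subsequence of $U_n$ converges smoothly on $\mathbb R$. Since $h_n(0)=0$, the functions $h_n$ also converge smoothly, to some $h$. It remains to check that the inequalities in (3) stay strict.

The first term in (7) is real, so $\operatorname{Im}g_n'$ is uniformly bounded on $\mathbb R$. Since $g_n'$ has only positive frequencies, its real and imaginary parts have the same $L^2$ norm over a period. Hence $\log|v_n|=\operatorname{Re}g_n$ has bounded oscillation on $\mathbb R$. Also
$$|v_n(0)|=\tfrac12|\Gamma_{\tau_n}(0)-\Gamma_{\tau_n}(\pi)|$$
is bounded below. Thus $|v_n|$ is uniformly bounded below on $\mathbb R$, and $h\in X$.

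**Step 5: continuation.** Smooth Fredholm maps between separable Banach manifolds are locally proper and have dense regular values [15]. By Step 4, the zero set has an open neighbourhood $\mathcal U$ on whose closure $\Psi$ is proper.

Suppose that $\Psi(1,\cdot)$ has no zero. For $y$ near $0$, the compact set $\Psi^{-1}(y)\cap\overline{\mathcal U}$ then lies in $\mathcal U$ and misses $\{\tau=1\}$. By Step 2 and the inverse function theorem, it meets $\{\tau=0\}$ transversally in exactly one point. For a regular value $y$, it is therefore a compact 1-manifold with exactly one boundary point. This is impossible. ∎

## 4. A rectangle that cuts off a definite area

**Proposition 7.** *Let $\gamma$ be a Jordan curve, and let $c,\eta$ be as in Lemma 5. Let $\Gamma$ be a smooth or piecewise affine Jordan curve with $\|\Gamma-\gamma\|_\infty<\eta$, enclosing area $A$. Then there are $s,s',t,t'\in\mathbb R$ and $u,v\in\mathbb C$, with $v\neq0$, such that*
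$$\Gamma(s)=u+v,\quad\Gamma(t)=u-v,\quad\Gamma(s')=u+e^{i\theta}v,\quad\Gamma(t')=u-e^{i\theta}v, \tag{8}$$
$$\operatorname{dist}\Big(\int_s^{s'}\Gamma^*\lambda+\int_t^{t'}\Gamma^*\lambda,\ A\mathbb Z\Big)\ge c. \tag{9}$$

*Proof.* Both conditions depend only on the four parameters modulo $2\pi$. Together they force $v\ne0$: otherwise $s\equiv s'$ and $t\equiv t'$, and the sum in (9) lies in $A\mathbb Z$.

First let $\Gamma$ be smooth. Take a $\beta_\varepsilon$-parametrization $h$, with holomorphic pair $U_\varepsilon=(u_\varepsilon,v_\varepsilon)$. For $2\varepsilon\le r\le1$, the half-disc $B(0,r)$ contains $B(0,2\varepsilon)$ and is disjoint, modulo $\pi$, from $B(\pi/2,2\varepsilon)$. Lemmas 3 and 5 give
$$c\le\mu(B(0,r))\le A-c .$$
By (2) and Lemma 3, we can choose such an $r$ for which $U_\varepsilon(S_r)$ has length
$$L_\varepsilon\le\Big(\frac{\pi A}{2\log(1/(2\varepsilon))}\Big)^{1/2}.$$

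Put
$$s=h(-r),\qquad s'=h(r),\qquad t=h(\pi-r),\qquad t'=h(\pi+r).$$
We have $\beta(-r)=0$ and $\beta(r)=\theta$. So (8) holds with $(u,v)=U_\varepsilon(-r)$, up to errors of at most $2L_\varepsilon$.

Integrate (6) over $[-r,r]$ and apply Stokes' theorem on $B(0,r)$. The only remaining term is an integral over $S_r$, and we obtain
$$\Big|\int_s^{s'}\Gamma^*\lambda+\int_t^{t'}\Gamma^*\lambda-\mu(B(0,r))\Big|\le2\|\Gamma\|_\infty L_\varepsilon .$$
Reduce the parameters modulo $2\pi$ and let $\varepsilon\to0$ along a subsequence. Since $L_\varepsilon\to0$, this proves (8) and (9).

If $\Gamma$ is a polygon, round its corners. This gives smooth Jordan curves converging to $\Gamma$ uniformly, with derivatives converging in $L^1$. Their areas converge, and their primitives of $\lambda$ converge locally uniformly. So (8) and (9) pass to the limit. ∎

The same passage to the limit works for any Liouville regular curve, and so recovers the theorem of [1]. What we need below is that $c$ is uniform over a whole $C^0$ neighbourhood of an arbitrary Jordan curve.

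## 5. Polygons and their loops

Simple inscribed polygons were constructed by Boedihardjo and Geng [3]. We need a version with a bound on crossings.

**Lemma 8.** *Let $\gamma$ be a Jordan curve. For every sufficiently small $\delta>0$ there is a finite set $T_\delta\subset\mathbb T$ such that the piecewise affine interpolation $P_\delta$ of $\gamma$ at $T_\delta$ has the following properties.*

1. *$P_\delta$ is a Jordan curve whose edges have length at most $\delta$.*
2. *As $\delta\to0$, the mesh of $T_\delta$ tends to $0$. Hence $P_\delta\to\gamma$ uniformly.*
3. *A segment of length $\ell$ meets at most $8(\ell/\delta+3)$ edges.*

*Proof.* Let
$$\sigma=\sup\{\operatorname{dist}_{\mathbb T}(s,t):|\gamma(s)-\gamma(t)|\le\delta\}.$$
Then $\sigma>0$, and $\sigma\to0$ as $\delta\to0$. Assume $\sigma<1/2$.

Consider the finite sets of mesh at most $\sigma$ whose consecutive points have images at distance at most $\delta$. Such sets exist by uniform continuity. Let $T_\delta$ be one with the fewest elements. It has more than $12$ elements, and (2) holds. Let $z_i$ be the vertices, in cyclic order.

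*Distinct nonconsecutive vertices are more than $\delta$ apart.* Otherwise their parameters bound an arc of length at most $\sigma$. Deleting the points of $T_\delta$ inside that arc would contradict minimality.

If two nonadjacent edges $[z_i,z_{i+1}]$ and $[z_j,z_{j+1}]$ met, the triangle inequality would give
$$|z_i-z_j|+|z_{i+1}-z_{j+1}|\le2\delta.$$
If two adjacent edges overlapped, we would have $|z_{i-1}-z_{i+1}|\le\delta$ for some $i$. Both are impossible, which proves (1).

The discs of radius $\delta/2$ about the vertices cover each point at most twice, since among any three vertices two are nonconsecutive. Suppose $N$ edges meet a given segment of length $\ell$. The discs about their initial vertices lie in a rectangle with sides $\ell+3\delta$ and $3\delta$. Hence $N\pi\delta^2/4\le6\delta(\ell+3\delta)$, which gives (3). ∎

**Lemma 9.** *Let $P:[a,b]\to\mathbb C$ be a simple polygonal arc, and let $S$ be the segment from $P(a)$ to $P(b)$. Let $K_1,\dots,K_N$ be the closures of the components of $\{t:P(t)\notin S\}$, in order. Then*
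$$\Big|\int_P\lambda-\int_S\lambda\Big|\le\sum_{j=1}^N|\operatorname{conv}P(K_j)|.$$
*Each $K_j$ contains the parameter of a vertex in its interior, and $N$ is at most the number of edges meeting $S$.*

*Proof.* Call the arcs $P(K_j)$ *excursions*. Replace each excursion by the segment joining its endpoints. The resulting path runs inside $S$ from $P(a)$ to $P(b)$, so the integral of $\lambda$ along it is $\int_S\lambda$.

Since $P$ is simple, each excursion and its replacement segment together form a simple closed polygon. By Green's theorem, the replacement changes the integral by plus or minus the area enclosed. That area is at most $|\operatorname{conv}P(K_j)|$.

An excursion without an interior vertex would be a segment with both ends in $S$, so it would lie in $S$. Thus every excursion has an interior vertex. Distinct excursions therefore start along distinct edges, and each of those edges meets $S$. ∎

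## 6. Proofs of the main theorems

Let $\delta$ be small, and apply Proposition 7 to $P=P_\delta$. We obtain a $\theta$-rectangle on $P$, of diameter $D=2|v|$. Its vertices lie within $\delta$ of $\gamma$.

Choose the parameters so that $|s'-s|\le\pi$ and $|t'-t|\le\pi$. Let $I$ be the interval between $s$ and $s'$, and let $I'$ be the interval between $t$ and $t'$. By (8), the integrals of $\lambda$ along the two sides $[P(s),P(s')]$ and $[P(t),P(t')]$ add up to $|v|^2\sin\theta$. Thus (9) and Lemma 9 give
$$c\le\frac{D^2}4+\sum_j|\operatorname{conv}P(K_j)|+\sum_j|\operatorname{conv}P(K_j')|, \tag{10}$$
where $K_j\subset I$ and $K_j'\subset I'$ parametrize the excursions from those two sides.

### Proof of Theorem 1

By Lemmas 8 and 9, each sum in (10) has at most $8(D/\delta+3)$ terms.

Suppose $I$ contains points of $T_\delta$. The images of the first and last such points are at distance at most $D+2\delta$. The part of $P$ between them lies in the convex hull of the corresponding arc of $\gamma$. Hence
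$$\operatorname{diam}P(I)\le\omega(D+2\delta)+2\delta .$$
This also holds if $I$ contains no point of $T_\delta$, and it holds for $I'$ as well. The area of a planar set is at most the square of its diameter, so
$$c\le\frac{D^2}4+16\Big(\frac D\delta+3\Big)\big(\omega(D+2\delta)+2\delta\big)^2. \tag{11}$$

If $D<2\delta$ held along a sequence $\delta\to0$, the right side of (11) would tend to $0$. So $D\ge2\delta$ for all small $\delta$.

Since $D\le\operatorname{diam}\gamma$ and $\gamma$ is connected, some two points of $\gamma$ are at distance exactly $D$. Therefore $D\le\omega(2D)$. Substituting these two bounds into (11),
$$c\le\frac{\omega(2D)^2}4+16\cdot\frac{5D}{2\delta}\cdot4\,\omega(2D)^2\le161\,\frac D\delta\,\omega(2D)^2 .$$
This is (1), with $K=161/c$. ∎

### Proof of Theorem 2

Assume $V(\mathbb T)<\infty$. We first show that
$$V(J)\to0\quad\text{uniformly as the length of }J\text{ tends to }0. \tag{12}$$

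If not, there are $a>0$ and arcs $J_n$ shrinking to a point $t_0$ with $V(J_n)>2a$. In each $J_n$ choose a finite family of subarcs whose hull areas sum to more than $2a$. Discard the at most two subarcs containing $t_0$. By continuity of $\gamma$, the remaining sum exceeds $a$ for large $n$.

Each remaining family is at positive distance from $t_0$. We can therefore select infinitely many of these families that are pairwise disjoint. This contradicts $V(\mathbb T)<\infty$ and proves (12).

Now suppose that $\gamma$ inscribes no $\theta$-rectangle. Then $D\to0$ as $\delta\to0$, since otherwise a subsequence of our rectangles would converge to an inscribed one. As $P_\delta\to\gamma$ uniformly, the lengths of $I$ and $I'$ also tend to $0$.

For an interval $J$, let $\tilde J$ be the smallest interval containing $J$ with endpoints in $T_\delta$, lifted to $\mathbb R$. Then
$$P(K_j)\subset\operatorname{conv}\gamma(\tilde K_j).$$
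The intervals $\tilde K_j$ and $\tilde K_{j+2}$ have disjoint interiors, because $K_{j+1}$ contains a point of $T_\delta$. Summing separately over even and odd $j$ in (10), we obtain
$$c\le\frac{D^2}4+2V(\tilde I)+2V(\tilde I').$$
By (12) and Lemma 8, the right side tends to $0$ as $\delta\to0$. This contradiction proves the first assertion.

Finally, write $\gamma=x+iy$. For every arc $J$,
$$|\operatorname{conv}\gamma(J)|\le\operatorname{osc}_Jx\cdot\operatorname{osc}_Jy.$$
If $x$ has finite $p$-variation and $y$ has finite $q$-variation, with $1/p+1/q=1$, then Hölder's inequality gives $V(\mathbb T)<\infty$. The case $p=q=2$ covers curves of finite 2-variation, and these include all ½-Hölder curves. ∎

**Remark.** The exponent $2$ is the limit of this area estimate. The simple spiral $t^{-1/2}e^{it}$, $t\ge1$, has finite $p$-variation for every $p>2$, but the integral of $\lambda$ along each of its tails is infinite. This is the same divergent sum of small areas that drives Lebedev's construction below Hölder exponent ½. Theorem 1 is unaffected by such behaviour, because by Lemma 8 only $O(1+D/\delta)$ loops survive at scale $\delta$.

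## References

1. T. Asano, Y. Ike, *The rectifiable rectangular peg problem*, arXiv:2412.21057.
2. T. Asano, Y. Ike, *Liouville regular Jordan curves*, arXiv:2609.11598.
3. H. Boedihardjo, X. Geng, *Simple piecewise geodesic interpolation of simple and Jordan curves with applications*, Constr. Approx. 42 (2015).
4. A. T. H. Fung, *Every Jordan curve inscribes uncountably many rhombi*, arXiv:2010.05101.
5. J. E. Greene, A. Lobb, *The rectangular peg problem*, Ann. of Math. 194 (2021), 509–517.
6. J. E. Greene, A. Lobb, *Cyclic quadrilaterals and smooth Jordan curves*, Invent. Math. 234 (2023), 931–935.
7. J. E. Greene, A. Lobb, *Floer homology and square pegs*, arXiv:2404.05179.
8. J. E. Greene, A. Lobb, *Jordan curves inscribe a positive measure of rectangles*, arXiv:2604.17116.
9. M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985), 307–347.
10. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
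11. V. Lebedev, *The Bohr–Pál theorem and the Sobolev space $W_2^{1/2}$*, arXiv preprint, August 2015.
12. X. Li, Y. Pan, *Rectangular pegs on Jordan curves of finite $p$-variation*, arXiv:2609.04918.
13. B. Matschke, *A survey on the square peg problem*, Notices Amer. Math. Soc. 61 (2014), 346–352.
14. D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., Amer. Math. Soc., 2012.
15. S. Smale, *An infinite dimensional version of Sard's theorem*, Amer. J. Math. 87 (1965), 861–866.
16. T. Tao, *An integration approach to the Toeplitz square peg problem*, Forum Math. Sigma 5 (2017), e30.
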